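\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xu}{\bar{\mathbf{x}}}
\newcommand{\Kn}{\mathbf{K}_n}
\newcommand{\kn}{\mathbf{k}_n}
\newcommand{\Yu}{\bar{\mathbf{Y}}}
\newcommand{\ssq}{\mathrm{SS}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\lin}{\mathrm{lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{The price of unknown noise in heteroskedastic\\ Gaussian process modeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much accuracy a Gaussian process surrogate must lose because
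the input-dependent noise of a simulator is unknown. The benchmark is an oracle
that knows the noise variances, and the loss turns out to be two replicates per
site. For every kernel, design and noise function, an explicit predictor with
$a_i$ replicates at site $i$ is at least as accurate as the oracle with $a_i-2$,
provided the $a_i$ exceed an absolute constant. No predictor can give up fewer.
Whenever all $a_i\ge6$, stochastic kriging with one changed divisor matches the
oracle with $a_i-2-6/(a_i-3)$ replicates. That count is the best possible among
predictors linear in the site averages. The bounds hold in finite samples, with
no remainder terms and no restriction on the number of sites. They also cover
least squares with estimated weights, where the same constants are classical as
asymptotic efficiencies.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Stochastic simulators are routine in operations research, epidemiology and
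ecology, and Gaussian process (GP) surrogates are a standard way to summarize
their output. The noise in such a simulator can change by orders of magnitude
across the input space, so a good surrogate must trust some runs far more than
others. If the noise variances were known, kriging would weight the runs
optimally. In practice part of the budget goes to learning them, most directly
through \emph{replication}. How much must be spent in that way is one of the
first questions a designer faces.

Two kinds of method are in common use. \emph{Stochastic kriging}
\citep[SK,][]{ans} plugs in sample variances, and comes with the advice to run
at least ten replicates per site. \citet{bgl}, building on \citet{gwb} and
\citet{kersting}, infer mean and noise together by likelihood, at a cost that is
cubic only in the number of unique sites. They give empirical evidence that this
makes better use of modest replication, and \citet{bhgl} carry the approach into
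sequential design. See \citet{review} for a recent survey. What is missing is a
guarantee. We know of no bound that compares estimated with known variances at a
fixed level of replication and for an unrestricted number of sites. The obstacle
is that, among many sites, some variance estimates are sure to be badly wrong,
and kriging couples them all.

We supply such bounds, with the best possible constants. On the side of SK, we
show that dividing each sum of squares by $a_i-5$ gives a predictor as accurate
as a known-variance oracle that has $a_i-2-6/(a_i-3)$ replicates. With ten
replicates per site, the mean squared error is thus at most $1.4$ times that of
the oracle on the same data, whatever the kernel, design and noise. The reported
kriging variance is conservative on average. A pooled version allows most sites
to be unreplicated.

On the likelihood side, we show that one scoring step removes the term
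$6/(a_i-3)$ entirely, once the $a_i$ exceed an absolute constant $a_0$. A lower
bound shows that the remaining two replicates cannot be recovered by any method.
The minimax price of unknown noise is therefore exactly two replicates per site,
or a factor $a/(a-2)$ in mean squared error. No predictor that is linear in the
site averages attains it, however its variance estimates are smoothed. We treat
the kernel as given and the noise as Gaussian. We have not computed $a_0$, and
for $6\le a_i<a_0$ our results place the price between $2$ and $2+6/(a_i-3)$.

Section \ref{sec:gp} sets notation and reviews earlier work. Section
\ref{sec:sk} treats SK, and Section \ref{sec:lik} the likelihood-based
predictor. Section \ref{sec:lower} gives the lower bounds and compares the two
approaches. Section \ref{sec:discuss} discusses what remains open. Longer proofs
are in the appendices.

\section{GPs under replication and unknown noise}
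\label{sec:gp}

Let $f$ be a mean-zero GP with kernel $k$. At each of $n$ unique sites $\xu_i$
we observe $a_i$ replicates
\[
y_i^{(j)}=f(\xu_i)+\varepsilon_i^{(j)},\qquad
\varepsilon_i^{(j)}\sim\mN(0,r_i),\qquad j=1,\dots,a_i,
\]
with errors independent of each other and of $f$. The vector
$r\in(0,\infty)^n$ is unknown and unrestricted. Let $N=\sum_ia_i$, let
$\Yu=(\bar y_1,\dots,\bar y_n)^\top$ hold the site averages, and put
$\ssq_i=\sum_j(y_i^{(j)}-\bar y_i)^2$. Write $\Kn=(k(\xu_i,\xu_j))_{i,j}$ and
$\kn(\x)=(k(\x,\xu_i))_i$.

A predictor $\hat\mu(\x)$ is any function of the data, and its error is
$\MSE_r(\hat\mu;\x)=\E(\hat\mu(\x)-f(\x))^2$. An \emph{oracle} that knows $r$
and has $b_i$ replicates at $\xu_i$ attains
\begin{equation}
V_r(b;\x)=k(\x,\x)-\kn(\x)^\top\big(\Kn+\Diag(r_i/b_i)\big)^{-1}\kn(\x).
\label{eq:oracle}
\end{equation}
We allow real $b_i\ge0$, deleting sites with $b_i=0$. The function $V_r$ is
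nonincreasing in $b$, and $V_r(cb;\x)\le V_r(b;\x)/c$ for $0<c\le1$. No predictor
can beat $V_r(a;\x)$. We ask for which $b$ a single predictor satisfies
$\MSE_r(\hat\mu;\x)\le V_r(b;\x)$ for \emph{all} $r$.

\subsection{Stochastic kriging}

Given a diagonal estimate $\hat T=\Diag(\hat t_i)$ of the variances
$t_i=r_i/a_i$ of the site averages, the plug-in predictor and its reported
variance are
\begin{equation}
\kn(\x)^\top(\Kn+\hat T)^{-1}\Yu,\qquad
\hat\sigma^2(\x)=k(\x,\x)-\kn(\x)^\top(\Kn+\hat T)^{-1}\kn(\x).
\label{eq:plug}
\end{equation}
\citet{ans} take $\hat t_i=\ssq_i/\{a_i(a_i-1)\}$ and prove that the predictor
remains unbiased. \citet{kaminski} and \citet{wangchen} consider smoothed
variance estimates, and \citet{wanghaaland} analyze sources of prediction error
under a finite-dimensional model for the noise. We call a predictor
\emph{linear} if it has the form $\omega_0+\sum_i\omega_i\bar y_i$, with
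coefficients that are arbitrary functions of $\ssq_1,\dots,\ssq_n$. This covers
SK with any smoother applied to the sample variances.

\subsection{Least squares with estimated weights}

When $f$ is an unknown constant, this is the problem of combining experiments of
unequal precision \citep{cochran,graybill}. Suppose $a_i\equiv a$ is fixed and
$n\to\infty$. Under regularity conditions, weighting by inverse sample variances
has efficiency $(a-5)/(a-3)$. The estimator of \citet{neyman}, which replaces
$a$ by $a-2$ in the profile likelihood, has efficiency $(a-2)/a$.
\citet{fuller} and \citet{carroll} develop such asymptotics for regression with
a fixed number of coefficients. \citet{guerre} treat general estimators when
both the number of groups and their sizes grow. These results do not cover
kriging, where the dimension is that of the data and single sites can have high
leverage.

The closest finite-sample results are those of \citet{kariya} and
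\citet{kurata}. They apply the Kantorovich inequality conditionally on the
estimated weights. Their bounds therefore involve the most extreme relative
errors among those weights, and diverge as the number of groups grows.

So the two constants above are classical. Our contribution is that they hold as
\emph{inequalities}, for every kernel, design and noise function.

\section{A guarantee for stochastic kriging}
\label{sec:sk}

Let $\hat\mu_1$ be the plug-in predictor \eqref{eq:plug} with
$\hat t_i=\ssq_i/\{a_i(a_i-5)\}$.

\begin{theorem}\label{thm:sk}
Suppose $a_i\ge6$ for all $i$. Then for every kernel, design, $r$ and $\x$,
\[
\MSE_r(\hat\mu_1;\x)\le V_r(b;\x),\qquad
b_i=a_i\,\frac{a_i-5}{a_i-3}=a_i-2-\frac{6}{a_i-3}.
\]
Moreover, with $a_{\min}=\min_ia_i$,
\[
\MSE_r(\hat\mu_1;\x)\le\E\hat\sigma^2(\x)\le
\frac{a_{\min}-1}{a_{\min}-5}\,\MSE_r(\hat\mu_1;\x).
\]
\end{theorem}

We first rewrite kriging as weighted least squares. Fix $\x$, and factor the
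joint covariance so that $f(\xu_i)=\phi_i^\top\beta$ and $f(\x)=v^\top\beta$
with $\beta\sim\mN(0,I_p)$. Let $\Phi$ have rows $\phi_i^\top/\sqrt{t_i}$ for
$i\le n$, followed by the $p$ rows of $I_p$, which we call \emph{prior rows}.
Let $z$ have entries $\bar y_i/\sqrt{t_i}$ followed by $p$ zeros. Then
\[
z=\Phi\beta+e,\qquad e\sim\mN(0,I_{n+p}).
\]
The variables $S_i=\ssq_i/r_i\sim\chi^2_{\nu_i}$, with $\nu_i=a_i-1$, are
independent of each other and of $e$. Put $w_i=t_i/\hat t_i$ on sites and
$w_i=1$ on prior rows, and define
\[
W=\Diag(w_i),\qquad G=(\Phi^\top W\Phi)^{-1},\qquad
H=\Phi G\Phi^\top,\qquad h=\Phi Gv .
\]
By the Woodbury identity, the plug-in predictor is $h^\top Wz$, its error is
$h^\top We$, and $\hat\sigma^2(\x)=v^\top Gv$. Likewise
$V_r(b;\x)=v^\top(\Phi^\top C\Phi)^{-1}v$, where $C$ is diagonal with entries
$b_i/a_i$ on sites and $1$ on prior rows. Write $\|u\|_W^2=u^\top Wu$ and
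$\partial_i=\partial/\partial w_i$. Since $W^{1/2}HW^{1/2}$ is an orthogonal
projection,
\begin{equation}
\begin{gathered}
HWH=H,\qquad w_iH_{ii}\le1,\qquad \|Hu\|_W\le\|u\|_{W^{-1}},\\
HWh=h,\qquad h^\top Wh=v^\top Gv,\qquad
\partial_ih_j=-H_{ij}h_i,\qquad \partial_iH_{jl}=-H_{ij}H_{il}.
\end{gathered}
\label{eq:ident}
\end{equation}
The next lemma lets several sites share a weight, which will be useful for
pooling.

\begin{lemma}\label{lem:key}
Partition the sites into cells $g$. Suppose all sites in $g$ have weight
$w_g=\gamma_g/S_g$, where $\gamma_g>0$ and the $S_g\sim\chi^2_{\nu_g}$ are
independent, with $\nu_g\ge5$. Put
$D_g=\E[w_g^3\sum_{i,j\in g}h_iH_{ij}h_j]\ge0$ and
$\bar V=v^\top(\Phi^\top\E[W]\Phi)^{-1}v$. Then
\begin{align}
\E\Big[w_g^2\sum_{i\in g}h_i^2\Big]
&=\frac{\gamma_g}{\nu_g-4}\,\E\Big[w_g\sum_{i\in g}h_i^2\Big]
-\frac{4}{\nu_g-4}\,D_g, \label{eq:stein}\\
\E[v^\top Gv]&\le\bar V+\sum_g\frac{2\nu_g}{\gamma_g(\nu_g-2)}\,D_g .
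\label{eq:gap}
\end{align}
\end{lemma}

The proof is in Appendix \ref{ap:key}. Jensen's inequality gives
$\E[v^\top Gv]\ge\bar V$, which is the wrong direction for us.
Eq.~\eqref{eq:gap} bounds that gap by a Poincar\'e inequality, in the spirit of
variance estimates in stochastic homogenization \citep{gloria}.
Eq.~\eqref{eq:stein} reflects the fact that an overweighted site damps its own
influence. Both involve the same quantities $D_g$, and the damping has the
larger coefficient.

\begin{proof}[Proof of Theorem \ref{thm:sk}]
Use singleton cells, for which $\gamma_g=\nu_g-4$. Since $W$ is independent of
$e$, the error is $\E\|Wh\|^2$. Summing \eqref{eq:stein} and then applying
\eqref{eq:gap} gives
\begin{equation}
\E\|Wh\|^2=\E[v^\top Gv]-\sum_g\frac{4D_g}{\nu_g-4}
\le\bar V-\sum_g\frac{2D_g}{\nu_g-2}.
\label{eq:slack}
\end{equation}
As $\E w_i=(\nu_i-4)/(\nu_i-2)=b_i/a_i$, we have $\bar V=V_r(b;\x)$. The bounds
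on $\E\hat\sigma^2(\x)$ follow from the equality in \eqref{eq:slack} and
$0\le D_i\le\E[w_i^2h_i^2]$.
\end{proof}

If the noise varies slowly, neighboring sites can share their replicates. This
is the simplest form of the smoothing advocated by \citet{bgl}.

\begin{proposition}\label{prop:pool}
Partition the sites into cells with $\nu_g=\sum_{i\in g}(a_i-1)\ge5$. For
$i\in g$ use $\hat t_i=\sum_{j\in g}\ssq_j/\{a_i(\nu_g-4)\}$ in
\eqref{eq:plug}. If $r_i/r_j\le\theta$ whenever $i$ and $j$ share a cell, then
the resulting predictor has error at most $\theta^2V_r(b;\x)$, where
$b_i=a_i(\nu_g-4)/(\nu_g-2)$.
\end{proposition}

The proof is in Appendix \ref{ap:pool}. Sites with $a_i=1$ are allowed, and one
site with six replicates per cell is enough for a bounded loss.

\begin{remark}
Suppose $a_i\equiv a\ge6$. The usual divisor $a-1$ gives the predictor
$\hat\mu_1$ for the kernel $\eta k$, with $\eta=(a-1)/(a-5)$. Enlarging the true
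kernel only increases the error of a linear predictor. Hence ordinary SK has
error at most $\eta V_r(\eta b;\x)\le\eta V_r(a;\x)$.
\end{remark}

\section{Likelihood-based prediction}
\label{sec:lik}

A linear predictor learns about $r_i$ only from the scatter about $\bar y_i$.
When other sites determine $f(\xu_i)$ well, the distance from $\bar y_i$ to the
fitted surface carries further information, and a likelihood can use it.

\subsection{A one-step correction}

Following \citet{neyman}, consider the modified profile log-likelihood
\[
-\frac12\sum_{i=1}^n(a_i-2)\log\sum_{j=1}^{a_i}\big(y_i^{(j)}-f(\xu_i)\big)^2 .
\]
It is not concave, so instead of maximizing the corresponding posterior we take
one scoring step. Let $\tilde\mu$ be the plug-in predictor \eqref{eq:plug} with
\[
\hat t_i=\frac{\ssq_i}{(a_i-2)(a_i-3)} .
\]
Form the working responses
\begin{equation}
\tilde y_i=\tilde\mu(\xu_i)+\frac{a_i}{a_i-3}\cdot
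\frac{\ssq_i}{\ssq_i+a_i(\bar y_i-\tilde\mu(\xu_i))^2}\,
\big(\bar y_i-\tilde\mu(\xu_i)\big),
\label{eq:working}
\end{equation}
and krige again with the same matrix:
$\hat\mu_2(\x)=\kn(\x)^\top(\Kn+\hat T)^{-1}(\tilde y_1,\dots,\tilde y_n)^\top$.

\begin{theorem}\label{thm:main}
There is an absolute constant $a_0$ with the following property. If $a_i\ge a_0$
for all $i$, then for every kernel, design, $r$ and $\x$,
\[
\MSE_r(\hat\mu_2;\x)\le V_r\big((a_1-2,\dots,a_n-2);\x\big).
\]
\end{theorem}

The proof is in Appendix \ref{ap:main}. Its main difficulty is that the bound
becomes tight as the leverages $w_iH_{ii}$ tend to zero, so even a tiny remainder
would be fatal unless it vanishes with them. The negative term in
\eqref{eq:slack} provides a margin of order $\sum_i\E[h_i^2H_{ii}]/a_i$. We show
that every interaction between sites introduced by \eqref{eq:working} is bounded
by this same sum, times $O(a_0^{-1/2})$.

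\begin{remark}\label{rem:reg}
The proofs of Theorems \ref{thm:sk} and \ref{thm:main} use only that $\Phi$ has
full column rank. Deleting prior rows therefore extends them to universal
kriging and to linear regression. In regression with covariates $\phi_i$, the
two estimators have covariance at most
$(\sum_ib_i\phi_i\phi_i^\top/r_i)^{-1}$ in the Loewner order, with the
respective counts $b_i$. In particular, the estimator of \citet{graybill}, based
on any number of samples of common size $a\ge6$, has variance at most
$(a-3)/(a-5)$ times that of the optimally weighted mean.
\end{remark}

\subsection{Implementation details}

Both predictors use the data only through $(\bar y_i,\ssq_i)$. Computing
$\hat\mu_2$ takes one Cholesky factorization of $\Kn+\hat T$ and two solves. The
cost is $O(N+n^3)$, as for the unique-$n$ formulas of \citet{bgl}, and there is
no optimization over latent variances.

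The theorems also give a rule for budgets. Take any design with counts
$b_i\ge1$. Add five runs at each site, or three at sites where $b_i\ge6$. Then
$\hat\mu_1$ is at least as accurate as the oracle on the original design, at
every $\x$ and hence in integrated mean squared error. Two extra runs per site
suffice for $\hat\mu_2$ if all $b_i\ge a_0-2$. The overhead is proportional to
$n$ and does not grow with $N$.

\section{Worst-case comparison}
\label{sec:lower}

Define $c(a)=(a-2)_+/a$. Define $c_\lin(a)=(a-5)/(a-3)$ for $a\ge6$, and
$c_\lin(a)=0$ for $a\le5$.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] Fix any kernel, design and $\x$. If a predictor satisfies
$\MSE_r(\hat\mu;\x)\le V_r(b;\x)$ for all $r$, then $b_i\le a_i\,c(a_i)$ at every
site with $k(\x,\xu_i)\ne0$.
\item[(ii)] Let $k$ be continuous on a domain in which $\x$ is not isolated, with
$k(\x,\x)>0$. For every $a\ge1$ and $\rho<1/c(a)$ there is a design with $a$
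replicates per site on which every predictor has
$\MSE_r(\hat\mu;\x)>\rho V_r(a;\x)$ for some $r$.
\end{enumerate}
For linear predictors, both statements hold with $c_\lin$ in place of $c$.
\end{theorem}

The proof, in Appendix \ref{ap:lower}, is a van Trees argument. Part (i) shows
that the counts in Theorems \ref{thm:sk} and \ref{thm:main} cannot be raised at
any relevant site of any design. To express the result as a ratio, let
\[
\rho(a)=\sup_{\text{designs}}\ \inf_{\hat\mu}\ \sup_r\
\frac{\MSE_r(\hat\mu;\x)}{V_r(a;\x)},
\]
where designs have $a$ replicates at each of any number of sites. Let
$\rho_\lin(a)$ be the same quantity for linear predictors. Combining the three
theorems with $V_r(cb;\x)\le V_r(b;\x)/c$ gives the following.

\begin{corollary}
For every $k$ and $\x$ as in Theorem \ref{thm:lower}(ii),
\[
\rho(a)=\frac{a}{a-2}\quad(a\ge a_0),\qquad
\rho_\lin(a)=\frac{a-3}{a-5}\quad(a\ge6).
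\]
Also $a/(a-2)\le\rho(a)\le\rho_\lin(a)$ for $a\ge3$, while $\rho(a)=\infty$ for
$a\le2$ and $\rho_\lin(a)=\infty$ for $a\le5$.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c|c|c|c}
replicates $a$ & $\le2$ & 3 & 4 & 5 & 6 & 10 & 20\\ \hline
lower bound on $\rho(a)$ & $\infty$ & 3 & 2 & 1.67 & 1.50 & 1.25 & 1.11\\ \hline
$\rho_\lin(a)$, exact & $\infty$ & $\infty$ & $\infty$ & $\infty$ & 3 & 1.40 & 1.13
\end{tabular}
\caption{Worst-case mean squared error relative to the oracle.}
\label{tab:ratio}
\end{table}

Table \ref{tab:ratio} lists some values. SK needs six replicates per site to
have any guarantee that is uniform in the noise. With ten, the worst case of
$\hat\mu_1$ is within $12\%$ of the best that any method can achieve. With one or
two replicates no method has such a guarantee, so a condition on the noise, like
that in Proposition \ref{prop:pool}, is then indispensable.

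\section{Discussion}
\label{sec:discuss}

We have shown that the cost of unknown noise in GP regression can be stated in
runs per site, without reference to the kernel, the design or the variances. It
is $2+6/(a-3)$ for the best linear predictor, and exactly two for the best
predictor once $a\ge a_0$. This supports the view of \citet{bgl} that a
likelihood uses replicates better than sample variances alone, and it limits how
large the worst-case advantage can be.

Some questions remain. Tracking our constants would give a large $a_0$, so
Theorem \ref{thm:sk} is the guarantee to use at modest replication. We
conjecture that $\rho(a)=a/(a-2)$ for all $a\ge3$, possibly with a different
predictor. For $3\le a\le5$ we have proved only the lower bound. Our results do
not cover estimated kernel hyperparameters, non-Gaussian noise, counts chosen
from the data, or the latent-variable optimizer of \citet{bgl} itself.

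\appendix

\section{Supporting stochastic kriging}

\subsection{Three facts about inverse chi-square weights}

\begin{lemma}\label{lem:chi}
Let $w=\gamma/S$ with $S\sim\chi^2_\nu$ and $\nu\ge5$. Let $F$ be a $C^1$
function of $w$. Whenever the expectations converge absolutely,
\begin{align}
\E[w^2F]&=\frac{\gamma}{\nu-4}\E[wF]+\frac{2}{\nu-4}\E[w^3F'],\label{eq:a}\\
\Var F&\le\frac2\gamma\,\E[w^3F'^2],\label{eq:b}\\
\E[w(F-\E F)^2]&\le\frac{2\nu}{\gamma(\nu-2)}\,\E[w^4F'^2].\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Write $u(S)=F(w)$, so that $u'=-w^2F'/\gamma$. Integration by parts gives the
familiar identity
\begin{equation}
2\E u'=\E u-(\nu-2)\E[u/S].\label{eq:ibp}
\end{equation}
Applying it to $u/S$ in place of $u$ gives \eqref{eq:a}. Eq.~\eqref{eq:b} is the
Poincar\'e inequality $\Var u\le2\E[Su'^2]$, valid for every chi-square law
\citep[see the Laguerre semigroup in][]{bakry}.

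For \eqref{eq:c}, let a star denote the $\chi^2_{\nu-2}$ law, so that
$\E^*[\,\cdot\,]=(\nu-2)\E[\,\cdot\,/S]$. By \eqref{eq:ibp},
$\E u-\E^*u=2\E u'$. Hence
\[
(\nu-2)\E\frac{(u-\E u)^2}{S}=\Var^*u+4(\E u')^2
\le2\E^*[Su'^2]+4\E u'^2=2\nu\,\E u'^2 . \qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
\label{ap:key}

By the Cauchy--Binet formula, $G\Phi^\top W$ is a convex combination of finitely
many matrices that do not depend on $W$ \citep{bental}. So $Wh$ and $HW$ are
bounded, and $|h_i|\le C/w_i$ and $|H_{ij}|\le C/w_j$ with $C$ depending on
$\Phi$ and $v$. This makes all expectations below finite.

Let $\partial_g$ be the derivative in $w_g$. By \eqref{eq:ident},
\begin{equation}
\partial_g\sum_{i\in g}h_i^2=-2\sum_{i,j\in g}h_iH_{ij}h_j,\qquad
\|\partial_gh\|_W^2=\sum_{i,j\in g}h_iH_{ij}h_j .\label{eq:dg}
\end{equation}
The first identity and \eqref{eq:a} give \eqref{eq:stein}.

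For \eqref{eq:gap}, put $A=\Phi^\top W\Phi$, $\bar A=\E A$ and
$\bar u=\E[Gv]$, so that $\E h=\Phi\bar u$. Since $AGv=v$,
\[
\E\|h-\E h\|_W^2=\E[(Gv-\bar u)^\top A(Gv-\bar u)]
=\bar u^\top\bar A\bar u-v^\top\bar u .
\]
Also $\bar V=v^\top\bar A^{-1}v\ge2v^\top\bar u-\bar u^\top\bar A\bar u$.
Therefore
\begin{equation}
\E[v^\top Gv]-\bar V\le\E\|h-\E h\|_W^2 .\label{eq:jensen}
\end{equation}
For a row $i$ in cell $g$, conditioning on $S_g$ gives
\[
\E[w_g(h_i-\E h_i)^2]=\E[w_g\Var(h_i\mid S_g)]
+\E\big[w_g(\E[h_i\mid S_g]-\E h_i)^2\big].
\]
Bound the first term by tensorizing \eqref{eq:b} over the other cells. Bound the
second by \eqref{eq:c} and Jensen's inequality. For a prior row, tensorize
\eqref{eq:b} over all cells. In either case,
\[
\E[w_i(h_i-\E h_i)^2]\le\sum_g\frac{2\nu_g}{\gamma_g(\nu_g-2)}\,
\E[w_g^3\,w_i(\partial_gh_i)^2].
\]
Summing over $i$ and using \eqref{eq:dg} and \eqref{eq:jensen} proves
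\eqref{eq:gap}.\qed

\subsection{Proof of Proposition \ref{prop:pool}}
\label{ap:pool}

If $r$ is constant on cells, then $w_g=(\nu_g-4)/S_g$ with
$S_g=\sum_{j\in g}S_j\sim\chi^2_{\nu_g}$, and \eqref{eq:slack} gives the claim.

In general, write $\sum_{j\in g}\ssq_j=\bar r_gS_g$, where
$\bar r_g=\sum_{j\in g}r_jS_j/S_g$. The proportions $S_j/S_g$ are independent of
$S_g$, so we may condition on all the $\bar r_g$. The kriging coefficients then
have the same law as in the model with variance $\bar r_g$ throughout cell $g$.
They are independent of $(f,\Yu)$, and $r_i\le\theta\bar r_g$. So the
conditional error is at most $\theta$ times the error in that model, hence at
most $\theta V_{\bar r}(b;\x)$. Finally $\bar r_g\le\theta r_i$ gives
$V_{\bar r}(b;\x)\le\theta V_r(b;\x)$.\qed

\section{Supporting the one-step predictor}
\label{ap:main}

This appendix proves Theorem \ref{thm:main}. We write $\lesssim$ for inequality
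up to an absolute constant, and take $a_0$ large. On sites,
\[
w_i=\frac{\gamma_i}{S_i},\qquad \gamma_i=\frac{(a_i-2)(a_i-3)}{a_i},\qquad
\E w_i=\frac{a_i-2}{a_i}.
\]
Thus $\bar V$ in Lemma \ref{lem:key} is the bound to be proved. Define
\[
\psi_i(d)=\frac{(a_i-2)d}{S_i+d^2},\qquad \kappa_i(d)=\psi_i(d)-w_id .
\]
On prior rows put $\psi_i(d)=d$, so that $\kappa_i=0$, and $a_i=\infty$. The
standardized residuals of $\tilde\mu$ are $d=(I-HW)e$. Eq.~\eqref{eq:working}
replaces $z_i$ by $z_i+\kappa_i(d_i)/w_i$, so
\begin{equation}
\hat\mu_2(\x)-f(\x)=h^\top We+\sum_ih_i\kappa_i(d_i).\label{eq:err}
\end{equation}
Given $S=(S_1,\dots,S_n)$, the vector $d$ is Gaussian with covariance
\[
\Gamma=I-HW-WH+Q,\qquad Q=HW^2H .
\]
Put $\ell_i=2w_iH_{ii}+Q_{ii}$, so that $|\Gamma_{ii}-1|\le\ell_i$. The margin
available to us is
\[
\Delta=\sum_i\frac{\Delta_i}{a_i},\qquad \Delta_i=\E[h_i^2H_{ii}].
\]
By the bounds on $Wh$ and $HW$ in Appendix \ref{ap:key}, all functions of $S$
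below are bounded by polynomials of fixed degree in the $w_i^{\pm1}$. They are
therefore integrable for large $a_0$.

\subsection{Decoupling}

Call $F$ \emph{polynomial} if it is a polynomial of degree at most $D$ in the
entries of $h$, $H$, $W$ and $W^{-1}$. Here $D$ is an absolute constant exceeding
all degrees that occur below. Let $\E_i$ denote integration over $S_i$ alone,
and $\|\cdot\|_k$ the $L^k$ norm. The next lemma is a one-dimensional reverse
H\"older inequality of a familiar kind \citep[cf.][]{carbery}.

\begin{lemma}\label{lem:dec}
If $F$ is polynomial, with coefficients that may depend on the $S_j$ for
$j\ne i$, then $(\E_iF^2)^{1/2}\lesssim\E_i|F|$. Hence
$\E|\zeta F|\lesssim\|\zeta\|_2\,\E|F|$ for every function $\zeta$ of $S_i$.
\end{lemma}

\begin{proof}
Fix the other variables and drop the index $i$. The determinant and adjugate of
$\Phi^\top W\Phi$ are affine in $w$, and the determinant has nonnegative
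coefficients. So $F=P(S)/\{SL(S)\}^D$, where $P$ is a polynomial of degree at
most $3D$ and $L$ is affine with nonnegative coefficients. In particular,
$L(S)/L(\nu)$ lies between $1$ and $S/\nu$.

Let $u=(S-\nu)/\sqrt\nu$. On $|u|\le1$ the density of $u$ is bounded below, and
$SL(S)$ is comparable to $\nu L(\nu)$. Equivalence of norms on polynomials of
degree at most $3D$ gives
$|P|\lesssim(1+|u|)^{3D}\int_{-1}^1|P|\,du$. Hence
\[
|F|\lesssim(1+|u|)^{3D}\max(1,\nu/S)^{2D}\,\E_i|F| .
\]
The factor multiplying $\E_i|F|$ has bounded $L^2$ norm for large $\nu$.
\end{proof}

For bounded $k$ we have $\|w_i^{\pm1}\|_k\lesssim1$ and
$\|w_i-1\|_k\lesssim a_i^{-1/2}$. The lemma therefore gives four rules for
polynomial $F$.
\begin{enumerate}
\item[(R1)] In $\E|F|$, a bounded power of any $w_i$ may be inserted or removed
at the cost of a constant. Also $\E|(w_i-1)F|\lesssim a_i^{-1/2}\E|F|$.
\item[(R2)] $\sum_j\E|FH_{ij}^2|\lesssim\E|FH_{ii}|\lesssim\E|F|$. This follows
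from (R1) and $\sum_jw_jH_{ij}^2=H_{ii}\le1/w_i$.
\item[(R3)] $\E|F\ell_i|\lesssim\E|FH_{ii}|\lesssim\E|F|$. This follows from
(R1), (R2) and $Q_{ii}=\sum_jw_j^2H_{ij}^2$.
\item[(R4)] If $\zeta$ is a mean-zero function of $S_i$, then
$|\E[\zeta F]|\lesssim a_i^{-1/2}\|\zeta\|_2\,\E|\partial_iF|$. Here the
coefficients of $F$ may depend on the other $S_j$. To see this, apply
Cauchy--Schwarz and \eqref{eq:b} under $\E_i$, and then Lemma \ref{lem:dec} to
$\partial_iF$, which is polynomial by \eqref{eq:ident}.
\end{enumerate}

The last rule lets us show that centered fluctuations at different sites do not
accumulate. We write $\circ$ for the entrywise product.

\begin{lemma}\label{lem:cancel}
Let $\zeta_i$ be a mean-zero function of $S_i$ with
$\|\zeta_i\|_4\lesssim\epsilon a_i^{-1/2}$, and let $\zeta_i=0$ on prior rows.
Then $\E\|H(\zeta\circ h)\|_W^2\lesssim\epsilon^2\Delta$.
\end{lemma}

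\begin{proof}
Let $Y=H(\zeta\circ h)$ and $F_i=h_i\sum_{j\ne i}H_{ij}\zeta_jh_j$. Since
$HWH=H$,
\[
\E\|Y\|_W^2=\sum_i\E[\zeta_i^2h_i^2H_{ii}]+\sum_i\E[\zeta_iF_i].
\]
The first sum is $\lesssim\epsilon^2\Delta$ by Lemma \ref{lem:dec}. For the
second, \eqref{eq:ident} gives
\[
\partial_iF_i=-2H_{ii}F_i-h_i^2\sum_{j\ne i}\zeta_jH_{ij}^2,\qquad
F_i=h_iY_i-\zeta_ih_i^2H_{ii}.
\]
So by (R4), Lemma \ref{lem:dec} and (R2), for absolute constants $C$ and $C'$,
\[
|\E[\zeta_iF_i]|\le\frac{C\epsilon}{a_i}
\big(\E[H_{ii}|h_iY_i|]+\epsilon\Delta_i\big)
\le\frac12\E[w_iY_i^2]+\frac{C'\epsilon^2\Delta_i}{a_i}.
\]
The last step uses the arithmetic--geometric mean inequality and
$\E[h_i^2H_{ii}^2/w_i]\lesssim\Delta_i$. Sum over $i$ and move
$\frac12\E\|Y\|_W^2$ to the left.
\end{proof}

\subsection{Single-site calculations}

Drop the index $i$, and let $Z\sim\mN(0,1)$ be independent of $S$. For $u\ge0$
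define
\[
m(u)=\E[\kappa'(\sqrt uZ)\mid S],\qquad
s(u)^2=\E[\kappa(\sqrt uZ)^2\mid S]-u\,m(u)^2 .
\]
By Stein's lemma, $s(u)$ is the conditional $L^2$ distance from
$\kappa(\sqrt uZ)$ to the multiples of $Z$. Abbreviate $m=m(1)$ and $s=s(1)$.

The function $\kappa$ is odd, and $\kappa'(0)=3w/(a-3)$. Since
$d/(S+d^2)$ is the real part of $(d+\mathrm{i}\sqrt S)^{-1}$, we have
$|\kappa'''|\le B:=6(a-2)/S^2$. On prior rows put $B=0$. It follows that
\begin{equation}
|m'(u)|\le\frac B2,\qquad |s(u)-s|\lesssim B\,|u^{3/2}-1|,\qquad
|m|+s+B\lesssim\frac{w+w^2}{a}.\label{eq:local}
\end{equation}
The first bound holds because $m'(u)=\frac12\E[\kappa'''(\sqrt uZ)\mid S]$. For
the second, subtracting $\kappa'(0)d$ from $\kappa(d)$ leaves $s(u)$ unchanged
and gives a function with derivative at most $Bd^2/2$ in absolute value. The
third follows from the first two, using $m(0)=\kappa'(0)$ and $s(0)=0$. We also
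note that $|\partial\psi'(d)/\partial S|\le3(a-2)/S^2$, so that
\begin{equation}
|\partial m(u)/\partial w|\lesssim1\quad\text{for fixed }u.\label{eq:mw}
\end{equation}

The ratio $Z^2/S$ is independent of $S+Z^2\sim\chi^2_a$. Using
$\E[Z^2/(S+Z^2)]=1/a$, $\E[Z^2/S]=1/(a-3)$ and $\E[1/(S+Z^2)]=1/(a-2)$, we find
\[
\E[Z\psi(Z)]=\E[\psi(Z)^2]=\E[wZ\psi(Z)]=\frac{a-2}{a}=\E w .
\]
Moreover $\E[Z\psi(Z)\mid S]=w+m$ and $\E[\psi(Z)^2\mid S]=(w+m)^2+s^2$. Hence
the three functions
\begin{equation}
m,\qquad \xi=w(w-1+m),\qquad \chi=w(w-1)+2(w-1)m+m^2+s^2
\label{eq:centered}
\end{equation}
have mean exactly zero. They vanish on prior rows.

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Expansion given $S$.} Put $\tilde m_i=m_i(\Gamma_{ii})$ and
$q=\tilde m\circ h$, so that $|\tilde m_i-m_i|\le B_i\ell_i$. Write
$\kappa_i(d_i)=\tilde m_id_i+\kappa_i^\perp$. By Stein's lemma, $\kappa_i^\perp$
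is conditionally uncorrelated with every linear function of $e$. So the
conditional second moment of \eqref{eq:err} is
\[
\|Wh+(I-WH)q\|^2+\sum_ih_i^2s_i(\Gamma_{ii})^2+T_1,\qquad
T_1=\sum_{i\ne j}h_ih_j\E[\kappa_i^\perp\kappa_j^\perp\mid S].
\]
Because $h^\top(I-WH)=0$, the cross term in the squared norm equals
$2h^\top(W-I)(I-WH)q$. Expanding, the conditional second moment becomes
\begin{equation}
v^\top Gv+\sum_i\chi_ih_i^2+T_1+T_2+T_3+T_4,\label{eq:expand}
\end{equation}
where, with $\tilde\xi_i=w_i(w_i-1+\tilde m_i)$,
\begin{align*}
T_2&=\sum_ih_i^2\big\{2(w_i-1)(\tilde m_i-m_i)+\tilde m_i^2-m_i^2
+s_i(\Gamma_{ii})^2-s_i^2\big\},\\
T_3&=-2(\tilde\xi\circ h)^\top Hq,\qquad\qquad T_4=\|WHq\|^2 .
\end{align*}

\textbf{The leading terms.} On sites, write
$\chi_i=w_i^2-\gamma_iw_i/(\nu_i-4)+\chi_i^0$. By \eqref{eq:centered} and
\eqref{eq:a} with $F=1$, the function $\chi_i^0$ has mean zero. Since
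$\gamma_i/(\nu_i-4)=1+6/\{a_i(a_i-5)\}$, Eq.~\eqref{eq:local} gives
$\|\chi_i^0\|_2\lesssim1/a_i$. So (R4) yields
$|\E[\chi_i^0h_i^2]|\lesssim a_i^{-3/2}\Delta_i$. Lemma \ref{lem:key} and
$\gamma_i\ge\nu_i-4$ now give
\begin{equation}
\E\Big[v^\top Gv+\sum_i\chi_ih_i^2\Big]
\le\bar V-\sum_{i=1}^n\frac{2D_i}{\nu_i-2}+\frac{C\Delta}{\sqrt{a_0}}
\le\bar V-c_1\Delta+\frac{C\Delta}{\sqrt{a_0}}.\label{eq:lead}
\end{equation}
Here $c_1>0$ is absolute, because $D_i=\E[w_i^3h_i^2H_{ii}]\gtrsim\Delta_i$ by
(R1).

\textbf{The term $T_1$.} For a centered Gaussian pair $(U,U')$ with fixed
variances, the $k$th derivative of $\E[\kappa_i(U)\kappa_j(U')]$ in the
covariance is $\E[\kappa_i^{(k)}(U)\kappa_j^{(k)}(U')]$ \citep{price}. At zero
covariance this vanishes for $k=0,2$ by oddness, and equals
$\tilde m_i\tilde m_j$ for $k=1$. Taylor's theorem gives
\[
|\E[\kappa_i^\perp\kappa_j^\perp\mid S]|\le B_iB_j|\Gamma_{ij}|^3/6 .
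\]
Use $2|h_ih_j|B_iB_j\le h_i^2B_i^2+h_j^2B_j^2$ and
$|\Gamma_{ij}|\le1+\ell_i+\ell_j$. Then (R1) and (R3) give
\[
\E|T_1|\lesssim\sum_ia_i^{-2}\sum_{j\ne i}\E[h_i^2\Gamma_{ij}^2]
\lesssim\sum_ia_i^{-2}\sum_j\E\big[h_i^2(H_{ij}^2+w_jQ_{ij}^2)\big].
\]
The bound $\|Hu\|_W\le\|u\|_{W^{-1}}$, applied to the $i$th column of $W^2H$,
shows that $\sum_jw_jQ_{ij}^2\le\sum_jw_j^3H_{ij}^2$. By (R1) and (R2),
$\E|T_1|\lesssim\sum_ia_i^{-2}\Delta_i\le\Delta/a_0$.

\textbf{The term $T_2$.} By \eqref{eq:local}, (R1) and (R3),
\[
\E|T_2|\lesssim\sum_i\E\Big[h_i^2\big\{(|w_i-1|+|m_i|)B_i\ell_i
+B_i^2(\ell_i+\ell_i^3)\big\}\Big]
\lesssim\sum_ia_i^{-3/2}\Delta_i\le\frac{\Delta}{\sqrt{a_0}} .
\]

\textbf{The term $T_3$.} Apply Lemma \ref{lem:cancel} to $\xi$ with
$\epsilon=1$, and to $m$ with $\epsilon=a_0^{-1/2}$. To pass to $\tilde\xi$ and
$\tilde m$, note that for $k=0,1$,
\[
\E\|HW^k((\tilde m-m)\circ h)\|_W^2\le\sum_i\E[w_i^{2k-1}B_i^2\ell_i^2h_i^2]
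\lesssim\Delta/a_0 .
\]
Therefore
\begin{equation}
\E\|H(\tilde\xi\circ h)\|_W^2\lesssim\Delta,\qquad
\E\|Hq\|_W^2\lesssim\Delta/a_0 .\label{eq:Hq}
\end{equation}
Since $H=HWH$, Cauchy--Schwarz gives $\E|T_3|\lesssim\Delta/\sqrt{a_0}$.

\textbf{The term $T_4$.} Let $Y=Hq$. For a site $i$, apply \eqref{eq:a} to
$Y_i^2$, noting that $\partial_iY_i=-H_{ii}Y_i+(H\partial_iq)_i$. Discard the
resulting negative term, and use the arithmetic--geometric mean inequality on
the other:
\[
\E[w_i^2Y_i^2]\le2\E[w_iY_i^2]+\tfrac12\E[w_i^2Y_i^2]
+Ca_i^{-2}\E[w_i^4(H\partial_iq)_i^2].
\]
On prior rows $w_i^2=w_i$. By Cauchy--Schwarz,
$(Hu)_i^2\le H_{ii}\sum_ju_j^2/w_j$. Hence
\begin{equation}
\E T_4\lesssim\E\|Hq\|_W^2+\sum_{i=1}^na_i^{-2}\sum_j
\E\big[w_i^4w_j^{-1}H_{ii}(\partial_iq_j)^2\big].\label{eq:T4}
\end{equation}
Eq.~\eqref{eq:ident} gives $\partial_i(I-HW)_{jl}=-H_{ij}(I-HW)_{il}$, and so
$\partial_i\Gamma_{jj}=-2H_{ij}\Gamma_{ij}$. With \eqref{eq:local} and
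\eqref{eq:mw}, this yields
\[
|\partial_iq_j|\lesssim(|m_j|+B_j\ell_j)|H_{ij}h_i|
+B_j|h_jH_{ij}\Gamma_{ij}|+\mathbf 1\{i=j\}|h_i| .
\]
We have $\Gamma_{ij}^2\le(1+\ell_i)(1+\ell_j)$. By (R1)--(R3), the three terms
contribute to the double sum in \eqref{eq:T4} at most constant multiples of
\[
\sum_{i,j}a_i^{-2}\E[h_i^2H_{ij}^2],\qquad
\sum_{i,j}a_j^{-2}\E[h_j^2H_{ij}^2],\qquad
\sum_ia_i^{-2}\Delta_i ,
\]
respectively. Each is $\lesssim\Delta/a_0$ by (R2). With \eqref{eq:Hq}, we get
$\E T_4\lesssim\Delta/a_0$.

\textbf{Conclusion.} Combining \eqref{eq:expand}, \eqref{eq:lead} and the four
bounds,
\[
\MSE_r(\hat\mu_2;\x)\le\bar V-\big(c_1-Ca_0^{-1/2}\big)\Delta .
\]
The constants $c_1$ and $C$ are absolute, so the right side is at most $\bar V$
for large $a_0$.\qed

\section{Supporting the lower bounds}
\label{ap:lower}

Let $\lambda_i=a_i/r_i$, and put
$U(\lambda)=v^\top(I_p+\sum_i\lambda_i\phi_i\phi_i^\top)^{-1}v$. This function
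is convex, and $V_r(b;\x)$ is its value at $(\lambda_ib_i/a_i)_i$.

After a rotation and rescaling, a site with $a$ replicates supplies a vector
$\varepsilon\sim\mN(0,I_a/\lambda)$ whose first coordinate is shifted by
$f(\xu_i)$. The remaining coordinates $\varepsilon_\perp$ determine $\ssq_i$.
For random $\lambda\sim\Pi$, define
\[
\mathcal I(\Pi)=\frac1a\,\E\big[\E[\lambda\mid\varepsilon]^2\|\varepsilon\|^2\big],
\qquad
\mathcal J(\Pi)=\E\frac{1}{\E[1/\lambda\mid\varepsilon_\perp]} .
\]
The first is the Fisher information for the shift in the mixture.

Draw the $\lambda_i\sim\Pi_i$ independently. The van Trees inequality
\citep{gill} states that the Bayes risk for $v^\top\beta$ is at least
$v^\top M^{-1}v$, where $M$ is the sum of the prior and expected Fisher
information matrices. So every predictor has average error at least
$U(\mathcal I(\Pi_1),\dots,\mathcal I(\Pi_n))$.

For a linear predictor, condition on the $\varepsilon_\perp$ at all sites. The
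errors in the site averages are then centered, uncorrelated with each other and
with $f$, and have variances $\E[1/\lambda_i\mid\varepsilon_\perp]$. Optimality
of kriging among linear predictors, followed by Jensen's inequality, bounds the
average error below by $U(\mathcal J(\Pi_1),\dots,\mathcal J(\Pi_n))$.

\begin{lemma}\label{lem:prior}
For every $a\ge1$ and $\tau>0$ there is a distribution $\Pi$, with finite mean
and support bounded away from zero, such that
$\mathcal I(\Pi)\le(c(a)+\tau)\E\lambda$. The same holds for $\mathcal J$ with
$c_\lin(a)$.
\end{lemma}

\begin{proof}
Written as integrals, $\mathcal I$, $\mathcal J$ and $\E\lambda$ are homogeneous
of degree one in $\Pi$, and make sense for unnormalized measures. Take
$\Pi_0(d\lambda)=\lambda^{\alpha-1}e^{-\lambda/2}d\lambda$ with $\alpha>-1$, so
that $\int\lambda\,d\Pi_0<\infty$.

If $2\alpha+a>0$, the posterior given $\varepsilon$ is gamma with shape
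$\alpha+a/2$. Its squared mean is $(2\alpha+a)/(2\alpha+a+2)$ times its second
moment. Since $\E[\lambda^2\|\varepsilon\|^2\mid\lambda]=a\lambda$,
\[
\mathcal I(\Pi_0)=\frac{2\alpha+a}{2\alpha+a+2}\int\lambda\,d\Pi_0 .
\]
If $2\alpha+a>3$, the posterior given $\varepsilon_\perp$ is gamma with shape
$\alpha+(a-1)/2>1$. Comparing its harmonic and arithmetic means gives
\[
\mathcal J(\Pi_0)=\frac{2\alpha+a-3}{2\alpha+a-1}\int\lambda\,d\Pi_0 .
\]
As $\alpha$ decreases to the infimum of its permitted range, these fractions
tend to $c(a)$ and $c_\lin(a)$.

Finally restrict $\Pi_0$ to $[\delta,\infty)$, where it has finite mass, and let
$\delta\to0$. The integrands defining $\mathcal I$ and $\mathcal J$ converge
pointwise. With $p_\lambda$ denoting the relevant Gaussian density,
Cauchy--Schwarz shows that they are dominated by
$a^{-1}\|\varepsilon\|^2\int\lambda^2p_\lambda(\varepsilon)\,d\Pi_0$ and
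$\int\lambda p_\lambda(\varepsilon_\perp)\,d\Pi_0$, respectively. Both are
integrable, so a small $\delta$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We treat general predictors. For linear ones, replace $\mathcal I$ by
$\mathcal J$ and $c$ by $c_\lin$.

(i) Take $\Pi$ from Lemma \ref{lem:prior} with $a=a_i$. Let
$\lambda_i=\eta\lambda$ with $\lambda\sim\Pi$, and $\lambda_j=\eta^2$ for
$j\ne i$. As $\eta\to0$, the average error of any predictor is at least
\[
k(\x,\x)-\eta\,k(\x,\xu_i)^2\,\mathcal I(\Pi)+o(\eta).
\]
By convexity, $0\le U(0)-U(\lambda)\le\sum_j\lambda_jk(\x,\xu_j)^2$. So by
dominated convergence the average of $V_r(b;\x)$ is
\[
k(\x,\x)-\eta\,k(\x,\xu_i)^2\,(b_i/a_i)\,\E\lambda+o(\eta).
\]
Hence $b_i/a_i\le c(a_i)+\tau$, and $\tau$ is arbitrary.

(ii) Choose $\tau$ with $\rho(c(a)+\tau)<1$, and draw the $\lambda_i$
independently from the corresponding $\Pi$. First place all $n$ sites at $\x$.
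The lower bound on the average error is then
$\{k(\x,\x)^{-1}+n\mathcal I(\Pi)\}^{-1}$, while the oracle's average error is
$\E\{k(\x,\x)^{-1}+\sum_i\lambda_i\}^{-1}$. By the law of large numbers and
bounded convergence, their ratio tends to $\E\lambda/\mathcal I(\Pi)>\rho$. Fix
$n$ for which the ratio exceeds $\rho$. Both quantities are continuous in the
sites, so the same holds for $n$ distinct sites close to $\x$. The average of
$\MSE_r(\hat\mu;\x)-\rho V_r(a;\x)$ is then positive for every predictor, so
this difference is positive for some $r$.
\end{proof}

\end{document}
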